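\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\s}{\mathbb S}
\newcommand{\J}{\mathcal J}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\Nullity}{Nullity}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{Existence and index of proper biharmonic maps into spheres for generic metrics}
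\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known proper biharmonic maps from closed manifolds into round spheres come from symmetry, or from a metric adapted to the map. We prove existence theorems which need neither. Let $M$ be a closed manifold of dimension at least three with positive first Betti number. For a $C^\infty$-generic metric on $M$ there are infinitely many smooth proper biharmonic maps $M\to\s^2$. In every sphere $\s^n$ they have index one, and their nullity comes only from rotations. Their energies tend to infinity and their bienergies tend to zero. We also treat arbitrary metrics, in any dimension: if the first Betti number is positive, then all sufficiently large cyclic covers in a fixed primitive cohomology class carry proper biharmonic maps into $\s^2$ of any prescribed odd index.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

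A smooth map $\varphi$ from a closed Riemannian manifold $(M,g)$ to a Riemannian manifold is \emph{harmonic} if it is a critical point of the \emph{energy}
\[
E(\varphi)=\frac12\int_M|d\varphi|^2\,dv_g ,
\]
or, equivalently, if its \emph{tension field} $\tau(\varphi)=\operatorname{trace}\nabla d\varphi$ vanishes. It is \emph{biharmonic} if it is a critical point of the \emph{bienergy}
\[
E_2(\varphi)=\frac12\int_M|\tau(\varphi)|^2\,dv_g .
\]
Harmonic maps are the zeros of $E_2$, and the remaining critical points are called \emph{proper}. See \cite{EL,Jiang,OC} for background.

For isometric immersions the subject is dominated by rigidity. For instance, Chen's conjecture is now known for hypersurfaces \cite{FHY}. For maps, the basic question is one of existence. By Jiang \cite{Jiang}, there is no proper biharmonic map from a closed manifold into a target of nonpositive curvature, so the first targets to consider are the round spheres. Here many examples are available. Some are built from eigenmaps or from equivariant data \cite{AOO,LO,MOR}, and others are obtained by adapting a metric to a given map \cite{BK}. For some of them the second variation is completely understood: Montaldo, Oniciuc and Ratto \cite{MOR} computed the index and nullity of standard maps from circles and flat tori, and their conjecture on the nullity was proved by Siffert \cite{Sif}. Stable weak solutions on Euclidean balls were found in \cite{BS}.

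None of these constructions applies to a given closed manifold without special structure. The obstacle to a variational approach is that $E_2$ is not coercive (see the discussions in \cite{BS,LRT}). Loubeau and Oniciuc \cite{LO} suggested looking for a proper biharmonic map between two harmonic maps, but a mountain pass sequence for $E_2$ has no a priori energy bound. Min-max methods have succeeded for harmonic maps into spheres \cite{KS}, and are being developed for the coercive extrinsic bienergy on $\s^4$ \cite{LRT}. We know of no earlier existence theorem for proper biharmonic maps into round spheres which covers a generic metric on a closed manifold. The purpose of this paper is to prove one, and to determine the index and nullity of the maps it produces.

We first recall the second variation. Our Laplacians are nonnegative, $\Delta=d^*d$, and $\{e_i\}$ denotes a local orthonormal frame on $M$. For $\varphi:M\to\s^n$ and a section $V$ of $\varphi^{-1}T\s^n$, the Jacobi operator of the energy is
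\[
JV=\nabla^*\nabla V-|d\varphi|^2V+\sum_i\langle V,d\varphi(e_i)\rangle\,d\varphi(e_i).
\]
Along the variation $\exp_\varphi(tV)$ we have, at $t=0$,
\[
\nabla_t\tau=-JV,\qquad \nabla_t^2\tau=R(V,\tau)V+4\sum_iR(V,d\varphi(e_i))\nabla_{e_i}V,
\]
where $R(X,Y)Z=\langle Y,Z\rangle X-\langle X,Z\rangle Y$. Hence Jiang's formula \cite{Jiang} for the Hessian of $E_2$ at a biharmonic map can be written as
\begin{equation}\label{hessian}
\begin{split}
H(V,V)=\int_M\Big\{&|JV|^2+\langle\tau,V\rangle^2-|\tau|^2|V|^2+4\langle d\varphi,\nabla V\rangle\langle V,\tau\rangle\\
&-4\sum_i\langle V,\nabla_{e_i}V\rangle\langle d\varphi(e_i),\tau\rangle\Big\}\,dv_g .
\end{split}
\end{equation}
The number $\Index(\varphi)$ is the largest dimension of a space on which $H$ is negative definite, and $\Nullity(\varphi)$ is the dimension of the kernel of $H$.

We now state our results. Throughout, $M$ is closed and connected, and $b_1(M)$ is its first Betti number. The space of smooth metrics on $M$ carries the $C^\infty$ topology. It is a Baire space, and a property is \emph{generic} if it holds on a countable intersection of open dense sets.

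\begin{example}\label{ex-equator}
Suppose that $b_1(M)>0$. By Hodge theory, every metric on $M$ admits nonconstant harmonic maps $\Theta:M\to\R/2\pi\Z$. Each of them defines a harmonic map
\begin{equation}\label{equator}
\varphi_\Theta=(\cos\Theta,\sin\Theta,0):M\to\s^2 .
\end{equation}
Our first theorem finds proper biharmonic maps close to some of the maps \eqref{equator} of large energy. We regard $\s^2$ as a totally geodesic submanifold of $\s^n$.

\begin{theorem}\label{main}
Let $\dim M\geq3$ and $b_1(M)>0$. For every $\Lambda>0$ there is an open and dense set of metrics $g$ on $M$ for which there exists a smooth proper biharmonic map $\varphi:(M,g)\to\s^2$ with the following properties:
\begin{itemize}
\item[(i)] $E(\varphi)>\Lambda$ and $0<E_2(\varphi)<1/\Lambda$;
\item[(ii)] for every $n\geq2$, as a map into $\s^n$,
\[
\Index(\varphi)=1,\qquad \Nullity(\varphi)=3(n-1).
\]
\end{itemize}
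In particular, for a generic metric there is a sequence of proper biharmonic maps $\varphi_j:(M,g)\to\s^2$ satisfying {\rm(ii)}, with $E(\varphi_j)\to\infty$ and $E_2(\varphi_j)\to0$.
\end{theorem}

\begin{remark}
The number $3(n-1)$ is the dimension of the $O(n+1)$-orbit of $\varphi$, so the nullity is as small as possible. The theorem also shows that, for generic metrics, the bienergy has no gap above its minimum, and that bounds on the bienergy and on the index do not bound the energy. Composition with a totally geodesic isometric immersion preserves proper biharmonicity. Hence the existence statement holds for every target containing a totally geodesic round two-sphere or projective plane, such as a symmetric space of compact type.
\end{remark}

\begin{remark}
The proof avoids the lack of compactness of $E_2$. Weyl's law shows that an arbitrarily small change of the metric makes some map \eqref{equator} degenerate as a harmonic map. After further small changes, two new harmonic maps bifurcate from it. Between each of them and $\varphi_\Theta$ there is a nondegenerate mountain pass of $E_2$, which persists for an open set of metrics. This realizes the suggestion of \cite{LO} in a small neighbourhood of $\varphi_\Theta$.

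The use of a Weyl law to reach a dense set of metrics is inspired by Irie, Marques and Neves \cite{IMN}. Bifurcation caused by a jump of the Morse index is classical; see \cite{CR}, and \cite{LPZ} for a geometric instance. The step specific to our problem is Lemma~\ref{quartic}, which makes the bifurcation nondegenerate by means of perturbations that preserve both the harmonic map and its Jacobi field.
\end{remark}
\end{example}

\begin{example}\label{ex-cover}
Now let $g$ be an arbitrary metric on a manifold $M$ of any dimension, with $b_1(M)>0$. Choose a harmonic map $\theta:M\to\R/2\pi\Z$ which represents a primitive class in $H^1(M,\Z)$. Let $M_N$ be the connected $N$-fold cyclic cover of $M$ on which $\theta/N$ is a well defined map to $\R/2\pi\Z$, with the lifted metric.

\begin{theorem}\label{covers}
For every integer $k\geq1$ there is $N_0$ such that, for all $N\geq N_0$, there exists a smooth proper biharmonic map $\varphi:M_N\to\s^2$ with
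\[
\Index(\varphi)=2k-1,\qquad \Nullity(\varphi)=3 .
\]
\end{theorem}

For $M=\s^1$ these maps are the $k$-fold parallels of radius $1/\sqrt2$, whose index and nullity were computed in \cite{MOR}. Thus the formula of \cite{MOR} holds on large covers of every closed manifold with $b_1>0$.

Every closed surface or three-manifold with infinite fundamental group has a finite cover with $b_1>0$. In dimension three this rests on geometrization and on Agol's theorem \cite{Agol}; see \cite{AFW}. We obtain:

\begin{corollary}
Every closed Riemannian manifold of dimension two or three with infinite fundamental group has a finite cover which admits a proper biharmonic map into $\s^2$. Its index can be chosen to be any positive odd number.
\end{corollary}
\end{example}

The theorems are proved in Section~\ref{proofs}. We do not settle the existence problem for every closed Riemannian manifold; Section~\ref{further} describes the cases that are left.

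\section{Proof of the results}\label{proofs}

We begin with the preparations for Theorem~\ref{main}. Let $m=\dim M\geq3$. The energy depends on $g$ only through the symmetric two-vector density
\[
\sigma=g^{-1}\,dv_g,\qquad \sigma^{ij}=\sqrt{\det g}\;g^{ij}.
\]
Since $m\neq2$, we can recover the metric by $g=(\det\sigma)^{1/(m-2)}\sigma^{-1}$. So $g\mapsto\sigma$ is a homeomorphism onto the space of positive definite symmetric two-vector densities, and we shall call $\sigma$ a metric as well. The letter $s$ denotes a smooth symmetric two-vector density of any signature. For a one-form $\xi$, the vector density $s\xi$ has a divergence $\Div(s\xi)=\partial_i(s^{ij}\xi_j)$ which does not depend on any metric. We fix a smooth positive density $\mu$ on $M$. Orthogonality and eigenvalues refer to $L^2(\mu)$.

Let $\Theta:M\to\R/2\pi\Z$ be nonconstant and harmonic, that is, $\Div(\sigma\,d\Theta)=0$. The maps close to $\varphi_\Theta$ are
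\[
\varphi_x=\big(\cos\beta\cos(\Theta+u),\ \cos\beta\sin(\Theta+u),\ \sin\beta\big),\qquad x=(u,\beta),
\]
where $u,\beta$ are small functions on $M$. Their energy is
\begin{equation}\label{energy}
E(x,\sigma)=\frac12\int_M\sigma(d\beta,d\beta)+\cos^2\beta\;\sigma(d\Theta+du,d\Theta+du).
\end{equation}
The Hessian of \eqref{energy} at $x=0$ is $\int_M\sigma(du,du)+\int_M\beta L\beta$, where
\[
L\beta=-\Div(\sigma\,d\beta)-\sigma(d\Theta,d\Theta)\,\beta .
\]
The kernel of $L$ always contains the plane $\mathcal R=\operatorname{span}\{\cos\Theta,\sin\Theta\}$. We put
\[
\nu(\sigma,\Theta)=\dim\ker L-2 .
\]
Whenever this notation is used, $\Theta$ is understood to be harmonic for $\sigma$.

\begin{lemma}\label{independent}
If $\psi\in\ker L\setminus\mathcal R$, then $d\Theta\wedge d\psi$ is not identically zero.
\end{lemma}

\begin{proof}
Otherwise $\psi=f(\Theta)$ near a point where $d\Theta\neq0$, and $L\psi=0$ gives $f''+f=0$. So $\psi$ agrees with an element of $\mathcal R$ on an open set. By unique continuation \cite{Aron}, $\psi\in\mathcal R$.
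\end{proof}

In the next three lemmata, $\U$ is a nonempty open set of metrics.

\begin{lemma}\label{weyl}
For every $\Lambda$ there are $\sigma\in\U$ and $\Theta$ such that $\nu(\sigma,\Theta)\geq1$ and $E(\varphi_\Theta)>\Lambda$.
\end{lemma}

\begin{proof}
Take $\sigma_0\in\U$ and a nonconstant $\sigma_0$-harmonic map $\theta:M\to\R/2\pi\Z$. In a ball where $d\theta\neq0$, choose a nowhere vanishing vector field $Z$ with $d\theta(Z)=0$. Let $\chi\geq0$ be a nonzero density supported in this ball, and put
\[
\sigma_\lambda=\sigma_0+\lambda\,\chi\,Z\otimes Z,\qquad 0\leq\lambda\leq1 .
\]
We take $\chi$ so small that all $\sigma_\lambda$ lie in $\U$. Since $\sigma_\lambda d\theta=\sigma_0d\theta$, the map $\Theta=k\theta$ is harmonic for every $\sigma_\lambda$ and every integer $k\geq1$. Its energy does not depend on $\lambda$, and tends to infinity with $k$.

Let $n_k(\lambda)$ be the number of negative eigenvalues of $L$ for the pair $(\sigma_\lambda,k\theta)$. If $g_\lambda$ corresponds to $\sigma_\lambda$, this is the number of negative eigenvalues of $k^{-2}\Delta_{g_\lambda}-|d\theta|^2_{g_\lambda}$. The semiclassical Weyl law \cite[Chapter~14]{Zw} gives
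\[
\lim_{k\to\infty}\frac{n_k(\lambda)}{k^m}=c_m\int_M|d\theta|_{g_\lambda}^m\,dv_{g_\lambda}
=c_m\int_M\frac{\sigma_0(d\theta,d\theta)^{m/2}}{\sqrt{\det\sigma_\lambda}},
\]
with a constant $c_m>0$. The last integral is strictly decreasing in $\lambda$. Therefore $n_k(1)<n_k(0)$ for all large $k$. If $\ker L$ had dimension two for all $\lambda\in[0,1]$, then $n_k$ would be constant, by continuity of the eigenvalues. Hence $\nu(\sigma_\lambda,k\theta)\geq1$ for some $\lambda$.
\end{proof}

\begin{lemma}\label{simple}
In Lemma~\ref{weyl} one can arrange that $\nu(\sigma,\Theta)=1$.
\end{lemma}

\begin{proof}
Fix the map $\Theta$ given by Lemma~\ref{weyl}. Among the metrics in $\U$ with $E(\varphi_\Theta)>\Lambda$ and $\nu\geq1$, choose one for which $\nu$ is minimal. Suppose that $\nu\geq2$, and let $K=\ker L\cap\mathcal R^\perp$.

If $s\,d\Theta=0$, then replacing $\sigma$ by $\sigma+s$ changes neither the harmonicity nor the energy of $\varphi_\Theta$. It adds $\int_M s(d\beta,d\beta)$ to the quadratic form of $L$. Let $Q_s$ be the restriction of this term to $K$.

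By Lemma~\ref{independent}, the dual of $K$ has a basis $\ell_1,\dots,\ell_\nu$ of functionals of the form $\psi\mapsto d\psi_p(Z)$, where $d\Theta_p\neq0$ and $d\Theta_p(Z)=0$. Extend $Z$ to a local vector field tangent to the level sets of $\Theta$. Taking $s=\chi Z\otimes Z$, with $\chi$ concentrated near $p$, we can approximate each $\ell_i^2$ by forms $Q_s$. Thus there are $s_1,s_2$ annihilating $d\Theta$ such that $Q_{s_2}$ is positive definite and $Q_{s_1}$ is not a multiple of it. After subtracting a multiple of $s_2$ from $s_1$, we may assume that $Q_{s_1}$ is nonnegative, singular and nonzero.

Choose $\lambda_0>0$ so small that $Q_{s_1}-\lambda_0Q_{s_2}$ has a positive eigenvalue, and consider $\sigma+\ve(s_1+\lambda s_2)$ for $|\lambda|\leq\lambda_0$. On $\mathcal R^\perp$, the operator $L$ has exactly $\nu$ eigenvalues close to zero. Up to $O(\ve^2)$, they are $\ve$ times the eigenvalues of $Q_{s_1}+\lambda Q_{s_2}$. For small $\ve>0$, the largest is positive for all $\lambda$, while the smallest is negative at $-\lambda_0$ and positive at $\lambda_0$. For some $\lambda$, the kernel in $\mathcal R^\perp$ therefore has dimension between $1$ and $\nu-1$. This contradicts minimality.
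\end{proof}

Suppose that $\nu(\sigma,\Theta)=1$, and let $\psi$ be an element of $\ker L\cap\mathcal R^\perp$ of norm one. Define $v$, up to a constant, and the number $a$ by
\begin{equation}\label{def-a}
\Div\big(\sigma(dv-\psi^2d\Theta)\big)=0,\qquad
a=\frac13\int_M\psi^4\,\sigma(d\Theta,d\Theta)-\int_M\sigma(dv,dv).
\end{equation}
Equivalently,
\begin{equation}\label{min-a}
a=\min_{f}\int_M\Big\{\sigma(df,df)-2\psi^2\sigma(d\Theta,df)+\frac13\psi^4\sigma(d\Theta,d\Theta)\Big\},
\end{equation}
and the minimum is attained at $f=v$.

\begin{lemma}\label{quartic}
In Lemma~\ref{simple} one can arrange, in addition, that $a\neq0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{independent}, there is a chart with $x^1=\Theta$ and $x^2=\psi$. We consider densities $s$ with compact support in this chart which satisfy
\begin{equation}\label{constraints}
\partial_is^{ij}=0\quad(j=1,\dots,m),\qquad s^{11}=0 .
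\end{equation}
For such an $s$ we have $\Div(s\,d\Theta)=\Div(s\,d\psi)=0$ and $s(d\Theta,d\Theta)=0$. So, for $\sigma+\lambda s$, the map $\Theta$ is still harmonic, its energy is unchanged, and $\psi$ is still in $\ker L$. By upper semicontinuity of $\dim\ker L$, we still have $\nu=1$ when $\lambda$ is small.

Let $a(\lambda)$ and $v(\lambda)$ be the corresponding quantities \eqref{def-a}. The functional in \eqref{min-a} is affine in $\lambda$. Consequently
\[
a''(0)=-2\int_M\sigma(d\dot v,d\dot v),\qquad\text{where}\quad \Div(\sigma\,d\dot v)=-\Div\big(s(dv-\psi^2d\Theta)\big).
\]
It is therefore enough to find $s$ satisfying \eqref{constraints} for which
\begin{equation}\label{source}
\Div\big(s(dv-\psi^2d\Theta)\big)=s^{ij}v_{ij}-2x^2s^{12}
\end{equation}
is not identically zero. Here subscripts denote partial derivatives. Indeed, in that case $a''(0)<0$, and $a(\lambda)\neq0$ for some arbitrarily small $\lambda$.

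Let $\chi$ be a smooth function with compact support in the chart. We use two stress tensors of Airy type, whose components vanish except for the following ones and those determined by symmetry:
\begin{align*}
&\text{(A)}\quad s^{22}=\chi_{33},\quad s^{23}=-\chi_{23},\quad s^{33}=\chi_{22};\\
&\text{(B)}\quad s^{12}=\chi_{33},\quad s^{13}=-\chi_{23},\quad s^{23}=-\chi_{13},\quad s^{33}=2\chi_{12}.
\end{align*}
Both satisfy \eqref{constraints}. The right side of \eqref{source} is, respectively,
\begin{gather*}
\chi_{33}v_{22}-2\chi_{23}v_{23}+\chi_{22}v_{33},\\
2\chi_{33}(v_{12}-x^2)-2\chi_{23}v_{13}-2\chi_{13}v_{23}+2\chi_{12}v_{33}.
\end{gather*}
The second derivatives of $\chi$ can be prescribed at any point. If both expressions vanished for all $\chi$, we would have $v_{22}=0$ and $v_{12}=x^2$ throughout the chart. This gives $0=\partial_1v_{22}=\partial_2v_{12}=1$, which is impossible.
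\end{proof}

We can now pass from the energy to the bienergy.

\begin{proposition}\label{pass}
Suppose that $\nu(\sigma,\Theta)=1$ and $a\neq0$. Every neighbourhood of $\sigma$ contains a nonempty open set of metrics each of which admits a smooth proper biharmonic map $M\to\s^2$ with property {\rm(ii)} of Theorem~\ref{main}. These maps can be taken arbitrarily close to $\varphi_\Theta$ in $C^4$.
\end{proposition}

\begin{proof}
\textbf{Step 1: the two reductions.} We let $x=(u,\beta)$ vary near $0$ in $C^{4,1/2}$, and a metric $\sigma'$ vary near $\sigma$ in $C^{3,1/2}$. Let $G(x,\sigma')\in C^{2,1/2}$ and $G_2(x,\sigma')\in C^{0,1/2}$ be the gradients of $E$ and $E_2$ with respect to $x$, for the scalar product $\langle\cdot,\cdot\rangle$ of $L^2(\mu)$. They are smooth maps between these Banach spaces. Since the first variation of $E$ is given by $-\tau$, we have
\[
E_2=\frac12\langle WG,G\rangle,\qquad W=\frac{\mu}{dv_{g'}}\,\diag(\cos^{-2}\beta,\,1),
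\]
where $g'$ corresponds to $\sigma'$. The operator $D_xG$ is symmetric, so
\begin{equation}\label{G2}
G_2=D_xG\,(WG)+O(\|G\|^2).
\end{equation}
Let $\J$ and $W_0$ be the values of $D_xG$ and $W$ at $(0,\sigma)$. At this point $G=0$ and $D_xG_2=\J W_0\J$.

Let $T_x$ be the three-dimensional space of variations of $x$ induced by the rotations of $\s^2$. It depends smoothly on $x$, and $T_0$ is spanned by $(1,0)$, $(0,\cos\Theta)$ and $(0,\sin\Theta)$. By invariance, $G$ and $G_2$ are orthogonal to $T_x$. Writing $\psi$ for the pair $(0,\psi)$, we have
\[
\ker\J=\ker(\J W_0\J)=T_0\oplus\R\psi .
\]
Let $Y$ be the orthogonal complement of this kernel, and $\Pi$ the projection onto $Y$. The operators $\J$ and $\J W_0\J$ are elliptic and self-adjoint, hence invertible on $Y$. By the implicit function theorem, the equations
\[
\Pi G(t\psi+y_1,\sigma')=0,\qquad \Pi G_2(t\psi+y_2,\sigma')=0
\]
have unique small solutions $y_1,y_2\in Y$, which depend smoothly on $(t,\sigma')$ near $(0,\sigma)$. Put $x_i=t\psi+y_i$ and
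\[
\E(t,\sigma')=E(x_1,\sigma'),\qquad F(t,\sigma')=E_2(x_2,\sigma').
\]
If $\partial_tF=0$, then $G_2(x_2,\sigma')$ lies in $T_0$ and is orthogonal to $T_{x_2}$, so it vanishes. Thus critical points of $F(\cdot,\sigma')$ give biharmonic maps. They are smooth when $\sigma'$ is smooth, by elliptic regularity. In the same way, with $\gamma=\partial_t\E$, we have $G(x_1,\sigma')-\gamma\psi\in T_0$, and orthogonality to $T_{x_1}$ gives
\begin{equation}\label{G1}
G(x_1,\sigma')=\gamma\psi+O(|\gamma|\,\|x_1\|).
\end{equation}

\textbf{Step 2: the reduced energy.} The symmetry $\beta\mapsto-\beta$ shows that $\E$ is even in $t$. It also shows that the component $u$ of $x_1$ is even in $t$, and that its component $\beta$ is odd. For $\sigma'=\sigma$, the equation for $u$ is $\Div(\cos^2\beta\;\sigma(d\Theta+du))=0$. Therefore
\[
\beta=t\psi+O(t^3),\qquad u=t^2v+O(t^4),
\]
where $v$ is the solution of \eqref{def-a} with mean zero. Insert these expansions in \eqref{energy}. Using $\cos^2\beta=1-\beta^2+\beta^4/3+O(\beta^6)$, together with $L\psi=0$ and $\int_M\sigma(d\Theta,du)=0$, we find
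\[
\E(t,\sigma)=E(\varphi_\Theta)+\frac a2\,t^4+O(t^6).
\]
By Lemma~\ref{independent}, we can choose $s=\chi Z\otimes Z$, with $\chi$ of a suitable sign and size, such that
\[
s\,d\Theta=0,\qquad \int_Ms(d\psi,d\psi)=-2a .
\]
Then $\E(0,\sigma+\lambda s)$ does not depend on $\lambda$. Since $\Pi G=0$ at $x_1$,
\[
\partial_\lambda\big|_{\lambda=0}\,\E(t,\sigma+\lambda s)=\frac12\int_M s(d\beta,d\beta)+\cos^2\beta\;s(du,du)=-at^2+O(t^4).
\]
From now on we take $\sigma'=\sigma_\ve=\sigma+\ve^2s$ and $t=\ve z$, with $|z|\leq1$. The preceding expansions give
\begin{equation}\label{gamma}
\gamma=2a\,\ve^3(z^3-z)+O(\ve^5).
\end{equation}

\textbf{Step 3: the reduced bienergy.} We have $x_1=O(\ve)$. By \eqref{G2}, \eqref{G1} and \eqref{gamma}, both $G$ and $G_2$ are $O(\ve^3)$ at $x_1$. It follows that $\xi=y_2-y_1=O(\ve^3)$. Hence
\[
G(x_2,\sigma_\ve)=\gamma\psi+\J\xi+O(\ve^4),\qquad
0=\Pi G_2(x_2,\sigma_\ve)=\J W_0(\gamma\psi+\J\xi)+O(\ve^4).
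\]
Let $\xi_0\in Y$ solve $\J W_0(\psi+\J\xi_0)=0$. Then $\xi=\gamma\xi_0+O(\ve^4)$, and so
\[
F=c_0\gamma^2+O(\ve^7),\qquad c_0=\frac12\big\langle W_0(\psi+\J\xi_0),\psi+\J\xi_0\big\rangle .
\]
The constant $c_0$ is positive because $\J\xi_0$ is orthogonal to $\psi$. We have proved that
\begin{equation}\label{F}
F(\ve z,\sigma_\ve)=4a^2c_0\,\ve^6(z^3-z)^2+O(\ve^7),
\end{equation}
uniformly in $z$. The left side is smooth in $(z,\ve)$. By Taylor's formula, its quotient by $\ve^6$ extends smoothly to $\ve=0$.

The function $(z^3-z)^2$ has a nondegenerate local maximum at $z=1/\sqrt3$, with positive value. Therefore, for every small $\ve>0$, the function $F(\cdot,\sigma_\ve)$ has a critical point $t=O(\ve)$ at which
\begin{equation}\label{nondeg}
F>0,\qquad \partial_t^2F<0 .
\end{equation}
By the implicit function theorem, such a critical point exists for all $\sigma'$ in a neighbourhood of $\sigma_\ve$. The corresponding map $\varphi=\varphi_{x_2}$ is biharmonic, and it is proper because $F>0$.

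\textbf{Step 4: index and nullity.} At $(0,\sigma)$, the Hessian of $E_2$ is $\langle W_0\J\,\cdot\,,\J\,\cdot\,\rangle$, which is coercive on $Y$ for the Sobolev norm $W^{2,2}$. So the Hessian $H$ at $\varphi$ is also coercive on $Y$. The vector $\partial_tx_2\in\psi+Y$ is $H$-orthogonal to $Y$, and
\[
H(\partial_tx_2,\partial_tx_2)=\partial_t^2F<0
\]
by \eqref{nondeg}. Finally, $T_{x_2}$ lies in the kernel of $H$ and is a complement of $\R\psi\oplus Y$. Thus $\varphi:M\to\s^2$ has index $1$ and nullity $3$.

Now consider $\varphi$ as a map into $\s^n$. By \eqref{hessian}, the Hessian is the orthogonal sum of the previous one and of $n-2$ copies of a scalar form $H^\perp$, given by the variations $V=f\mathbf e$ with $\mathbf e$ a constant unit vector normal to $\R^3$. Moreover,
\[
H^\perp(f,f)=\int_M(\Delta f-|d\varphi|^2f)^2\,dv_{g'}+O\big(\|\tau(\varphi)\|_{C^0}\big)\,\|f\|^2_{W^{1,2}} .
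\]
This is a small perturbation of a nonnegative elliptic form whose kernel is $\ker L$, of dimension three. Hence $H^\perp$ has at most three nonpositive eigenvalues.

By rotational invariance, the three components of $\varphi$ lie in the kernel of $H^\perp$. They are linearly independent. Otherwise $\varphi$ would take values in a great circle, its angular function $w$ would satisfy $\Delta(\Delta w)=0$, and $\varphi$ would be harmonic because $M$ is closed. So $H^\perp$ is nonnegative and has nullity three. The total index is $1$, and the total nullity is $3+3(n-2)=3(n-1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Let $\mathcal G_\Lambda$ be the interior of the set of metrics admitting a proper biharmonic map with properties (i) and (ii). Let $\U$ be any nonempty open set of metrics. Lemmata~\ref{weyl}--\ref{quartic} provide $\sigma\in\U$ and $\Theta$ with
\[
E(\varphi_\Theta)>\Lambda,\qquad \nu(\sigma,\Theta)=1,\qquad a\neq0 .
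\]
Since $E_2(\varphi_\Theta)=0$, every nonharmonic map close enough to $\varphi_\Theta$ in $C^4$ satisfies (i) for all metrics close enough to $\sigma$. By Proposition~\ref{pass}, $\U$ meets $\mathcal G_\Lambda$. Thus $\mathcal G_\Lambda$ is open and dense. The last assertion of the theorem holds on $\bigcap_{j\geq1}\mathcal G_j$. \qed

\subsection{Proof of Theorem~\ref{covers}}
Let $\omega=d\theta$, so that $d^*\omega=0$, and let $c>0$ be the mean value of $|\omega|^2$ on $M$. Put $\kappa=k/N$. We look for maps of the form
\begin{equation}\label{ansatz}
\varphi=(\sin\alpha\cos w,\ \sin\alpha\sin w,\ \cos\alpha),\qquad w=\kappa\theta+u,
\end{equation}
where $\alpha$ and $u$ are functions on $M$. These maps are well defined on $M_N$.

\textbf{Step 1: existence.} In the orthonormal frame $E_w=\partial_w/\sin\alpha$, $E_\alpha=\partial_\alpha$, the tension field has components
\[
\tau_1=-\sin\alpha\,\Delta u+2\cos\alpha\,\langle d\alpha,dw\rangle,\qquad
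\tau_2=-\Delta\alpha-\sin\alpha\cos\alpha\,|dw|^2 ,
\]
with $dw=\kappa\omega+du$. They are functions on $M$, and they make sense for all real $\kappa$. The components of the Euler--Lagrange operator of $E_2$ descend to $M$ in the same way. So \eqref{ansatz} is biharmonic if and only if $(u,\alpha)$ is a critical point of the reduced bienergy
\[
E_{2,\rm red}=\frac12\int_M(\tau_1^2+\tau_2^2)\,dv_g .
\]
This functional is unchanged when a constant is added to $u$. Write $\alpha=\alpha_0+\alpha'$, where $\alpha_0$ is a constant near $\pi/4$, and where $\alpha'$ and $u$ have mean zero.

For $\kappa=0$, the Hessian at $\alpha'=u=0$ is $\int_M(\Delta\alpha')^2+\sin^2\alpha_0(\Delta u)^2$, which is nondegenerate on functions of mean zero. By the implicit function theorem, we can solve the mean zero part of the Euler--Lagrange equations for $(u,\alpha')\in C^{4,1/2}$, smoothly in $(\alpha_0,\kappa)$. The tension field is $O(\kappa^2)$ at $\alpha'=u=0$, so the solution is $O(\kappa^2)$. Therefore
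\[
\tau_1=-\sin\alpha_0\,\Delta u+O(\kappa^3),\qquad
\tau_2=-\Delta\alpha'-\kappa^2\sin\alpha_0\cos\alpha_0\,|\omega|^2+O(\kappa^3).
\]
The equations just solved give $\Delta\tau_1=O(\kappa^3)$ and $\Delta\tau_2=O(\kappa^3)$. Thus $\tau_1$ and $\tau_2$ differ from their mean values by $O(\kappa^3)$:
\[
\tau_1=O(\kappa^3),\qquad \tau_2=-c\,\kappa^2\sin\alpha_0\cos\alpha_0+O(\kappa^3).
\]
It remains to find a critical point in $\alpha_0$ of the smooth function
\[
\kappa^{-4}E_{2,\rm red}=\frac12\,c^2\Vol(M)\sin^2\alpha_0\cos^2\alpha_0+O(\kappa).
\]
For small $\kappa$ there is one at $\alpha_0=\pi/4+O(\kappa)$. We obtain, for all large $N$, a smooth proper biharmonic map with
\begin{equation}\label{expansion}
d\varphi=\frac{\kappa}{\sqrt2}\,\omega\otimes E_w+O(\kappa^2),\qquad
\tau=-\frac{c\,\kappa^2}{2}\,E_\alpha+O(\kappa^3).
\end{equation}

\textbf{Step 2: decomposition of the Hessian.} We extend \eqref{hessian} to a Hermitian form on complex sections, which we identify with $\C^2$-valued functions by means of the frame $(E_w,E_\alpha)$. The form is invariant under the deck group. It therefore splits over the spaces
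\[
\{V=e^{i\eta\theta}f\ :\ f:M\to\C^2\},\qquad \eta=\frac jN,\quad j\in\Z,\quad -\frac N2<j\leq\frac N2 .
\]
On each of them it is $N$ times a form $H_{\kappa,\eta}(f,f)$ on $M$, which depends smoothly on the real parameters $(\kappa,\eta)$.

For $\kappa=0$, this form is $\int_M|\Delta(e^{i\eta\theta}f)|^2$. As the class of $\theta$ is primitive, it is positive definite when $0<|\eta|\leq1/2$. Hence, for any fixed $\delta>0$ and for $N$ large, the spaces with $|\eta|\geq\delta$ contribute neither to the index nor to the nullity.

We may thus assume that $\ve=\sqrt{\kappa^2+\eta^2}$ is small. Then $H_{\kappa,\eta}$ is coercive on functions $f'$ of mean zero. It has the same index and nullity as the Hermitian matrix $S$ defined by
\[
\xi^*S\xi=\min_{f'}H_{\kappa,\eta}(\xi+f',\xi+f'),\qquad \xi\in\C^2 .
\]

\textbf{Step 3: the matrix $S$.} The pull-back connection acts on $f$ as
\[
\nabla=d+\omega\otimes A+B,\qquad
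A=\begin{pmatrix}i\eta&\kappa/\sqrt2\\-\kappa/\sqrt2&i\eta\end{pmatrix},\qquad
B=\Big(\cos\alpha\,dw-\frac{\kappa\,\omega}{\sqrt2}\Big)\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
and $B=O(\kappa^2)$ in $C^2$. Let $|\xi|=1$. Using $d^*\omega=0$ and \eqref{expansion}, we get
\[
J\xi=|\omega|^2J_0\xi+(d^*B)\xi+O(\ve^3),
\]
where
\[
J_0=-A^2-\frac{\kappa^2}2\diag(0,1)=\begin{pmatrix}\eta^2+\kappa^2/2&-\sqrt2\,i\kappa\eta\\ \sqrt2\,i\kappa\eta&\eta^2\end{pmatrix}.
\]
It follows that $H_{\kappa,\eta}(\xi,f')=O(\ve^2)\|f'\|_{W^{2,2}}$. So the minimizing $f'$ is $O(\ve^2)$ in $W^{2,2}$. For every $f'$ of this size we have, in $L^2$,
\begin{align*}
J(\xi+f')&=|\omega|^2J_0\xi+(d^*B)\xi+\Delta f'+O(\ve^3),\\
\nabla(\xi+f')&=\omega\otimes A\xi+O(\ve^2).
\end{align*}
By the second line and \eqref{expansion}, the terms of \eqref{hessian} which involve $\tau$ contribute
\[
c^2\Vol(M)\Big(-\frac{\kappa^4}4|\xi_1|^2-\sqrt2\,\kappa^3\eta\,\operatorname{Re}(i\xi_1\bar\xi_2)-\kappa^4|\xi_2|^2\Big)+O(\ve^5),
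\]
whatever $f'$ is. In the first line, $\Delta f'$ can cancel exactly the mean zero part of $|\omega|^2J_0\xi+(d^*B)\xi$, whose mean value is $cJ_0\xi$. The term $|JV|^2$ therefore contributes $c^2\Vol(M)|J_0\xi|^2+O(\ve^5)$ to the minimum. Adding the two contributions, we obtain
\begin{equation}\label{S}
S=c^2\Vol(M)\,S_0+O(\ve^5),\qquad
S_0=\begin{pmatrix}\eta^4+3\kappa^2\eta^2&-2\sqrt2\,i\kappa\eta^3\\ 2\sqrt2\,i\kappa\eta^3&\eta^4+2\kappa^2\eta^2-\kappa^4\end{pmatrix}.
\end{equation}
The matrix $S_0$ is the complex form of the one found in \cite{MOR} for the circle. Its determinant is
\[
\det S_0=\eta^2(\eta^2-\kappa^2)\big((\eta^2-\kappa^2)^2+2\kappa^4\big).
\]

\textbf{Step 4: the count.} Recall that $\eta/\kappa=j/k$. We distinguish three cases.

If $j\neq0,\pm k$, then $|\det S_0|\geq C_k\ve^8$, where $C_k>0$ depends only on $k$. By \eqref{S}, the matrices $S$ and $S_0$ have the same signature when $\ve$ is small. The first diagonal entry of $S_0$ is positive. So $S$ is positive definite for $|j|>k$, and has one positive and one negative eigenvalue for $0<|j|<k$.

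If $j=0$, the eigenvalues of $S_0$ are $0$ and $-\kappa^4$, so $S$ has a negative eigenvalue. The other eigenvalue of $S$ is exactly zero, because the rotation field $\sin\alpha\,E_w$ belongs to this space.

If $j=\pm k$, the eigenvalues of $S_0$ are $0$ and $6\kappa^4$, so $S$ has a positive eigenvalue. The other one is again exactly zero. Indeed, the remaining two rotation fields have complex combinations whose components are $e^{\pm iw}$ times functions of $\alpha$, and these belong to the spaces $j=\pm k$.

Altogether, $\Index(\varphi)=1+2(k-1)=2k-1$ and $\Nullity(\varphi)=3$. \qed

\section{Further developments}\label{further}

We expect that every closed Riemannian manifold admits a proper biharmonic map into some round sphere. Three restrictions separate Theorem~\ref{main} from this statement.

The hypothesis $b_1(M)>0$ supplies harmonic maps of arbitrarily large energy which persist under all changes of the metric, and whose Morse index obeys a Weyl law. We know of no substitute for them on a simply connected manifold.

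The hypothesis $\dim M\geq3$ allows us to vary $\sigma$ freely, and is used most strongly in Lemma~\ref{quartic}. On a surface the energy depends only on the conformal structure. Proposition~\ref{pass} would then have to be combined with a study of the coefficient $a$ on Teichm\"uller space.

Finally, the open sets given by Proposition~\ref{pass} are very small, and we cannot decide whether a given metric belongs to one of them. Theorem~\ref{covers} applies to every metric, but only after passing to a cover.

\end{document}
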